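\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\P{\mathbf{P}}
\def\H{\mathbf{H}}
\def\R{\mathbb{R}}
\def\link{\mathsf{link}}
\def\Mbar{\overline{M}}

\title{Temporal logic determines the conformal geometry of spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A relativistic spacetime, ordered by causal accessibility, is a Kripke frame for Prior's propositional language of $\F$ and $\P$. We ask how much of the spacetime can be recovered from the formulas valid over it. In dimension at least three, and in the cases below, one recovers all that the causal order itself determines: the manifold, and the metric up to a conformal factor.

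We prove that Minkowski spacetime is, up to conformal isometry, the only globally hyperbolic spacetime with its temporal logic. One valid formula and one satisfiable formula single it out. The region between two compact spacelike Cauchy surfaces, with an arbitrary smooth metric, is likewise determined by its temporal logic. The only possible exceptions are spherical universes in which all light rays from some initial point come to a common focus. In each dimension a single formula defines conformal flatness.

The results hold for both reflexive and irreflexive accessibility. They rest on a way of naming individual events by temporal formulas.
\end{abstract}

\maketitle

\section{Introduction}

Prior's basic tense logic has operators for past and future but no names for instants, and Prior himself asked what becomes of it when time is relativistic \cite{Pri67}. The causal order that it then describes is very rich. By the theorem of Hawking, King, McCarthy and Malament \cite{HKM76,Mal77}, the order of a well behaved spacetime of dimension at least three determines its topology, its smooth structure, and its metric up to a conformal factor. How much of this survives if we are told only which temporal formulas are valid?

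With the future operator alone, little seems to survive. The reflexive modal logic of Minkowski spacetime is {\bf S4.2} in every dimension \cite{Gol80,She83}, and the slower than light logic is also independent of dimension \cite{SS02}. Lewis and van der Schaaf have begun a study of the modal logics of general spacetimes \cite{LS26}. With both operators, Hirsch and Reynolds proved that the logic of two dimensional Minkowski spacetime is decidable. They also found formulas that distinguish two dimensions from three, and real coordinates from rational ones \cite{HR18}. Later work gave decidability for the slower than light plane \cite{HM18}, axioms for the irreflexive causal plane \cite{Hir24}, and EXPTIME-hardness in higher dimensions \cite{HM22}. These temporal results all concern flat spacetime.

Here we take the search for distinguishing formulas to curved spacetimes. All spacetimes are assumed globally hyperbolic, and $n\geq 3$. We give a formula that is valid over an $n$ dimensional spacetime just when it is conformally flat (theorem~\ref{thm:flat}). We give two formulas such that the first is valid and the second satisfiable just when the spacetime is conformally isometric to $n$ dimensional Minkowski spacetime (theorem~\ref{thm:mink}). Our main result concerns \emph{slabs}, the regions between two compact spacelike Cauchy surfaces. If $M$ is a slab of dimension $n$ that is not focusing, then every spacetime with the same temporal logic is conformally isometric to $M$ (theorem~\ref{thm:main}). No symmetry, analyticity or field equation is assumed. Focusing (definition~\ref{def:slab}) requires all light rays from some initial point to meet again in one point, and can only happen when space is a sphere. We leave that case open.

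The method is as follows. We first simulate names, in the sense of the nominals of hybrid logic \cite{BRV01}. An event is marked as the crossing point of $n$ light rays, and a formula forces their directions to be linearly independent. This isolates the event, and a second formula makes it unique within a given past. With such names, finite pieces of one spacetime can be copied into any other with the same logic. A limit of these copies preserves the order weakly, but might collapse open sets to points. We show that the limit is a conformal embedding as soon as its image is somewhere dense, and that in a slab a collapse forces focusing.

Several geometric ingredients have precedents. Nenashev and Baranovskii showed that finitely many causal relations can detect the failure of conformal flatness \cite{NB23a,NB23b}. We use a configuration that works in all dimensions, by way of a Lorentzian form of the theorems of Stellmacher and of Yano and Mut\^o on umbilical surfaces (see \cite{LV81}). Braun reconstructs spacetimes of finite volume from the probability distributions of finite random suborders \cite{Bra25}, whereas we have no measure available. Our argument against collapse is modelled on the ring lemma for circle packings \cite{RS87}.

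Section 2 contains preliminaries and section 3 constructs the names. Section 4 is on curvature and section 5 on Minkowski spacetime. Sections 6 and 7 prove the main theorem. Section 8 gives a corollary, two limiting examples and some open problems.

\section{Preliminaries}

\subsection{Formulas}
Formulas are built from propositions with $\neg,\vee,\F,\P$. We write $\G=\neg\F\neg$, $\H=\neg\P\neg$, $\Box\phi=\G\phi\wedge\H\phi$ and $\Diamond=\neg\Box\neg$. The \emph{dual} of a definition or statement is obtained by reversing time.

\subsection{Frames and Models}
A \emph{spacetime} is a connected, time-oriented, globally hyperbolic, smooth Lorentzian manifold $(M,g)$ of signature $(-,+,\ldots,+)$. An \emph{isomorphism} is a conformal diffeomorphism preserving time orientation. We write $x<y$ if a future directed causal curve runs from $x$ to $y$, and $x\ll y$ if a timelike one does. We write $x\leq y$, and say that $x$ is \emph{below} $y$, if $x<y$ or $x=y$. Finally, $x\nearrow y$ means $x<y$ but not $x\ll y$.

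Formulas are evaluated over $(M,\leq)$ under arbitrary valuations $v$. Thus $\F\phi$ holds at $x$ if $\phi$ holds at some $y\geq x$, and $v(\phi)$ is the set of points where $\phi$ holds. The \emph{logic} of $M$ is its set of valid formulas. A \emph{step} is a move between comparable points, so $\Box^d\phi$ says that $\phi$ holds at all points within $d$ steps.

As in \cite{HR18}, the reflexive operators can be expressed over $(M,<)$ as $\phi\vee\F\phi$ and $\phi\vee\P\phi$. So each of our theorems implies its irreflexive counterpart.

\subsection{Spacetimes}
Let $J^\pm(X)$ and $I^\pm(X)$ be the future and past of a point or set under $\leq$ and $\ll$ respectively. Let $J(x,y)=J^+(x)\cap J^-(y)$, and call $I(x,y)=I^+(x)\cap I^-(y)$ a \emph{diamond}. A set is \emph{convex} if it contains $J(x,y)$ whenever it contains $x,y$. It is \emph{achronal} if it has no two points with $x\ll y$. A \emph{light ray} is a null geodesic. We use the following standard facts \cite{ON83,Min19}.
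\begin{itemize}
\item[(C1)] The relation $\leq$ is a closed partial order and $\ll$ is open. If $x\leq y\ll z$ or $x\ll y\leq z$ then $x\ll z$. The set $I^\pm(x)$ is the interior of $J^\pm(x)$ and is dense in it, and $\partial J^\pm(x)$ is an achronal topological hypersurface. Each $J(x,y)$ is compact. Diamonds are connected and directed, and form a base.
\item[(C2)] If $x\nearrow z$ then every causal curve from $x$ to $z$ is an unbroken light ray. Hence if $y<z$ then each of $J^-(y)\setminus I^-(z)$ and $J^+(z)\setminus I^+(y)$ lies on a single light ray, and so is a chain.
\item[(C3)] Call an open convex set \emph{simple} if it meets every light ray in an achronal set. Two light rays from one point of a simple set do not meet again in it. Every point $a$ lies in arbitrarily small simple diamonds on which the squared geodesic interval $\sigma$ is smooth. There, two points are comparable iff $\sigma\leq0$, and related by $\ll$ iff $\sigma<0$.
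\item[(C4)] There is a continuous time function, strictly increasing along $<$, whose level sets are Cauchy surfaces. A past or future inextendible causal curve leaves every compact set. A light ray from $x$ enters $I^+(x)$ after any point conjugate to $x$.
\item[(C5)] A bijection between spacetimes of the same dimension $n\geq3$ that preserves $\ll$ in both directions is an isomorphism \cite{HKM76,Mal77}; see also \cite[theorem~1.1]{Bra25}.
\end{itemize}
In normal coordinates at $a$ we identify points with vectors, write $g$ for the metric at $a$, and write $|\cdot|$ for a Euclidean norm. Then
\begin{equation}\label{eq:sigma}
\sigma(b,x)=g(x-b,x-b)+O(|b|^2|x|^2),
\end{equation}
because by Gauss's lemma the error and its first derivatives vanish where $b=0$ and where $x=0$.

A \emph{short pair} is a pair of comparable points in a common simple set. By connectedness, any two points are joined by a finite sequence of short pairs.

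\subsection{Light cones}
From dimension three on, any piece of a light cone determines its apex.

\begin{lemma}\label{lem:apex}
Let $V$ be a connected open subset of a spacetime of dimension at least three. If $V\cap J^-(y)=V\cap J^-(y')$ and this set is neither $\emptyset$ nor $V$, then $y=y'$.
\end{lemma}
\begin{proof}
The set $Z=V\cap\partial J^-(y)=V\cap\partial J^-(y')$ is a non-empty manifold of dimension at least two. Take $x\in Z\setminus\{y\}$, and take $x'>x$ in $V$ on a light ray from $x$ to $y$. Then $y,y'\in J^+(x')\setminus I^+(x)$, so they are comparable by (C2). If, say, $y<y'$, then $Z\subseteq J^-(y)\setminus I^-(y')$ lies on one light ray, which is impossible.
\end{proof}

\section{Pointers}

Fix $n\geq3$. A \emph{pointer} with $n$ lines is a list of distinct propositions $l_1,\ldots,l_n,s_1,s_2,e$. The $l_i$ are intended for segments of light rays through one event, and $s_1,s_2$ for dense subsets of a Cauchy surface through it. The letter $e$ is used to make strict moves. Put
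\[\F'\phi=(e\wedge\F(\neg e\wedge\F\phi))\vee(\neg e\wedge\F(e\wedge\F\phi))\]
and define $\P'$ dually. In any model, if $\F'\phi$ holds at $x$ then $\phi$ holds at some $y>x$. Also put
\begin{align*}
p&=l_1\wedge\ldots\wedge l_n, & r_i^+&=l_i\wedge\P p\wedge\neg p, & \tau^+&=\P r_1^+\wedge\P r_2^+,\\
\varepsilon^+&=\P p\to(\P'\tau^+\vee\F'\neg\tau^+), & u^+&=\H\varepsilon^+,
\end{align*}
with duals $r_i^-,\tau^-,\varepsilon^-,u^-$. Roughly, $\tau^+$ describes the inside of the future light cone of $p$, and $\varepsilon^+$ says that the rays of this cone do not end.

\begin{definition}
The formula $\nu$ is the conjunction of the following, for all distinct $i,j\leq n$ unless stated otherwise.
\begin{itemize}
\item[(N1)] $(\F l_i\wedge\P l_i)\to l_i$, \quad $l_i\to(\F p\vee\P p)$, \quad $(l_i\wedge l_j)\to p$.
\item[(N2)] $p\to(\F r_i^+\wedge\P r_i^-)$.
\item[(N3)] $s_1\to\neg(\F s_2\vee\P s_2)$, \quad $(s_1\vee s_2)\to\neg\F p$, \quad $(\P p\wedge\neg p)\to\P'(\P s_1\wedge\P s_2)$.
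\item[(N4)] $r^+_{j+1}\to\P\bigwedge_{i\leq j}\neg(\F l_i\vee\P l_i)$, for $2\leq j<n$.
\end{itemize}
\end{definition}
Incomparable colours on the rays of a light cone appear in \cite[section~7]{HR18}, and a condition like (N3) appears in the formula $Pt$ of \cite{Hir24}.

In the next three lemmas $v$ is a valuation over a spacetime $M$ under which $\nu$ holds everywhere. We write $A=v(p)$, $L_i=v(l_i)$ and $R_i=v(r_i^+)$.

\begin{lemma}\label{lem:antichain}
$A$ is an antichain and each $L_i$ is achronal.
\end{lemma}
\begin{proof}
We begin with two observations.

(a) By (N1), a point of $J^+(A)$ that is below points of both $L_i$ and $L_j$, where $i\neq j$, belongs to $A$. In particular no point of $R_i$ is comparable with a point of $R_j$.

(b) $J^+(A)\cap\overline{J^-(A)}\subseteq A$. For if $x\in J^+(A)\setminus A$ then (N3) gives $x'<x$ and incomparable $y_1,y_2\leq x'$ outside $J^-(A)$. By (C2) some $y_i\ll x$, and $I^+(y_i)$ is a neighbourhood of $x$ missing $J^-(A)$.

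Suppose $b<b'$ in $A$. Put $\Omega=I^+(b)$, $Q=I^-(A)$ and $Q_i=I^-(R_i)$. By (N2) we have $Q\subseteq Q_i$. By (a) the open set $\Omega\cap Q_i\cap Q_j$ is contained in $A$, hence in $Q$. So
\[\Omega\cap Q_i\cap Q_j=\Omega\cap Q\qquad(i\neq j).\]
There are points of $R_1,R_2,R_3$ above $b'$, and by (a) and (C2) at least two of them are in $\Omega$. Hence $\Omega\cap Q$ is not empty. By (b) it omits those two points. As $\Omega$ is connected, $\Gamma=\Omega\cap\partial Q$ is not empty.

The sets $\Gamma\cap Q_i$ are pairwise disjoint and open in $\Gamma$. So after renumbering there are $x\in\Gamma$ and a diamond $D\subseteq\Omega$ containing $x$ such that $D\cap\Gamma$ misses $Q_1\cup Q_2$. Every $w\in D\cap Q_1$ is reached by a timelike curve in $D$ from a point of $I^-(x)\subseteq Q$. This curve lies in $Q_1$, so it does not meet $\Gamma$. Hence $D\cap Q_1\subseteq Q$.

By (b) $x\in A$, so a causal curve runs from $x$ to some $c_1\in R_1$. Take $x'>x$ in $D$ on this curve. Then $x'\in\overline{Q_1}$, so $x'\in\overline Q$, so $x'\in A$ by (b). Thus $x'$ is below some $c_2\in R_2$. Now $c_1,c_2\in J^+(x')\setminus I^+(x)$ are comparable by (C2), contrary to (a). So $A$ is an antichain.

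Suppose $x\ll x'$ in $L_i$. A point of $I(x,x')$ is in $L_i$, so it is comparable with some $b\in A$. Hence $b\ll x'$ or $x\ll b$. In the first case take a causal curve from $b$ to $R_j$, where $j\neq i$. Its points just after $b$ are in $A$ by (a), a contradiction. The second case is dual.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $a\in A$. The points of $L_i$ comparable with $a$ lie on one light ray through $a$. The future directed tangents $k_1,\ldots,k_n$ of these rays at $a$ are linearly independent, so $\dim M\geq n$. If $\dim M=n$, then every future directed light ray from $a$ has a non-trivial initial segment outside $J^+(A\setminus\{a\})$, and dually.
\end{lemma}
\begin{proof}
By (N2) there are $c_i^-<a<c_i^+$ in $L_i$. Since $L_i$ is achronal, (C2) puts them on a light ray, which does not depend on their choice. The segment between them lies in $L_i$. So we may take the $c_i^\pm$ close to $a$ and use normal coordinates at $a$. The vectors $k_1,k_2$ are not parallel, since $L_1\cap L_2$ is an antichain. For $2\leq j\leq n$ let $X_j$ be the set of points $b\neq a$ outside $\bigcup_{i\leq j}(I^-(c_i^+)\cup I^+(c_i^-))$.

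\begin{claim}
If $k$ is a future null vector in the span of $k_1,\ldots,k_j$, then for all small $t>0$ no point of $X_j$ is below $tk$ or above $-tk$.
\end{claim}
Let $b\in X_j$ lie in a small coordinate ball $O$ about $a$. For $i\leq j$ we have $\sigma(b,c_i^+)\geq0$ and $\sigma(b,c_i^-)\geq0$, so \eqref{eq:sigma} gives $g(k_i,b)=O(|b|^2)$. Hence $g(k,b)=O(|b|^2)$. Since $\{k_1,k_2\}^\perp$ is spacelike, we also get $g(b,b)\geq\kappa|b|^2$ for some $\kappa>0$, once $O$ is small enough. By \eqref{eq:sigma} again,
\[\sigma(b,\pm tk)\geq(\kappa-O(t))|b|^2>0\]
for small $t$, uniformly in $b\in X_j\cap O$.

For points outside $O$, note that by (C2) the open set $Q=I^-(c_1^+)\cup I^-(c_2^+)$ contains $J^-(a)\setminus\{a\}$. By compactness it contains $J^-(tk)\cap\partial O$ for small $t$. Hence it contains $J^-(tk)\setminus O$, and it misses $X_j$. With the dual argument this proves the claim.

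\smallskip
For $2\leq j<n$ and small $t>0$ the point $tk_{j+1}$ is in $R_{j+1}$, so by (N4) it is above a point of $X_j$. By the claim, $k_{j+1}$ is not in the span of $k_1,\ldots,k_j$. If $\dim M=n$, the claim with $j=n$ applies to every future null vector, and $A\setminus\{a\}\subseteq X_n$ since each $L_i$ is achronal.
\end{proof}

\begin{lemma}\label{lem:unique}
The formula $\tau^+$ holds throughout $I^+(A)$, and every point strictly above a point of $v(\tau^+)$ is in $I^+(A)$. Suppose further that $\dim M=n$, that $u^+$ holds at $z$, and that $a\in A$ is below $z$. Then
\begin{enumerate}
\item every light ray from $a$ to a point $w\leq z$ can be prolonged past $w$ without entering $I^+(A)$,
\item $a$ is the only point of $A$ below $z$,
\item within $J^-(z)$, the formula $\tau^+$ holds exactly on $I^+(a)$.
\end{enumerate}
The dual statements also hold.
\end{lemma}
\begin{proof}
If $a\in A$ and $a\ll x$, then the points of $L_1$ and $L_2$ just after $a$ are below $x$, so $\tau^+$ holds at $x$. If $\tau^+$ holds at $x'<x$, there are incomparable points of $R_1$ and $R_2$ below $x'$. One of them is in $I^-(x)$ by (C2), so $x\in I^+(A)$.

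(1) By lemma~\ref{lem:isolated} and (C3), an initial segment of the ray misses the open set $I^+(A)$. Let $y>a$ be the last point of the ray, up to $w$, outside $I^+(A)$. Since $\varepsilon^+$ holds at $y$, there is $y'>y$ outside $I^+(A)$. By (C2), $y'$ lies on the prolongation of the ray. So $y=w$, and (1) follows.

(2) Suppose $a'\in A\setminus\{a\}$ is below $z$. Let $w$ be the first point of $J^+(a)$ on a causal curve from $a'$ to $z$. Then $a\nearrow w$, and (1) gives $w'>w$ outside $I^+(A)$. So $a,a'\in J^-(w)\setminus I^-(w')$ are comparable, a contradiction.

(3) Since $v(\tau^+)$ is closed upward, $\varepsilon^+\wedge\tau^+$ implies $\P'\tau^+$. Now use the first statement and (2).

The facts used here are symmetric in time, so the duals follow.
\end{proof}

\begin{remark}\label{rem:local}
The proofs leading to (1)--(3) use $\nu$ only at points within ten steps of $z$. So these conclusions need only that $\Box^{10}\nu\wedge u^+$ holds at $z$.
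\end{remark}

A valuation is \emph{standard at $a$} if $\nu$ holds everywhere, $v(p)=\{a\}$, and $\F',\P'$ are exactly the strict future and past operators.

\begin{lemma}\label{lem:standard}
If $\dim M\geq n$ and $a\in M$, there is a standard valuation at $a$. Under any such valuation $u^+$ and $u^-$ hold throughout each simple set containing $a$. If no light ray from $a$ enters $I^+(a)$, then $\varepsilon^+$ holds everywhere.
\end{lemma}
\begin{proof}
Take a time function as in (C4), and let $e$ hold where it is rational. Remove $a$ from its level set, and let $s_1,s_2$ partition the rest into two dense sets. This makes $\F',\P'$ strict and gives (N3). In normal coordinates at $a$, take linearly independent future null vectors $k_i$ and a small $\epsilon>0$, and let $L_i=\{tk_i:|t|\leq\epsilon\}$. Then (N1) and (N2) hold.

For (N4), let $x=tk_{j+1}$ with $t>0$, and let $b_i=-2\epsilon k_i$. By \eqref{eq:sigma}, the equations $\sigma(b_i,b)=0$ for $i\leq j$ define a submanifold $S$ near $a$, with tangent space $\{k_1,\ldots,k_j\}^\perp$ at $a$. The differential of $\sigma(\cdot,x)$ does not vanish on this space. So there are points $b\in S$, arbitrarily close to $a$, with $b\ll x$. Let $i\leq j$. Since $b_i\nearrow b$, the point $b$ can be comparable with a point of $L_i$ only if it lies on the ray containing $L_i$. But near $a$ this ray meets $S$ only in $a$, because $k_i$ is not orthogonal to both $k_1$ and $k_2$. This proves (N4).

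The formula $\varepsilon^+$ holds outside $J^+(a)$ and on $I^+(a)$. By the first statement of lemma~\ref{lem:unique}, it also holds at each point of a light ray from $a$ that can be prolonged past that point outside $I^+(a)$. This and its dual give the remaining assertions.
\end{proof}

We will use several pointers at once, with disjoint letters, and distinguish their formulas by subscripts. For pointers $1$ and $2$ put
\[\link_{12}=(p_1\to(\F p_2\wedge u_2^-))\wedge(p_2\to(\P p_1\wedge u_1^+)).\]
Suppose $\dim M=n$. If $\nu_1\wedge\nu_2\wedge\link_{12}$ holds everywhere, then by lemma~\ref{lem:unique} the relation $\leq$ is a bijection from $v(p_1)$ to $v(p_2)$. If the two pointers are standard at a short pair $x_1\leq x_2$, then $\link_{12}$ does hold everywhere.

\section{Curvature}\label{sec:curv}

Let $E=\R\times S^{n-1}$ be the Einstein universe, with metric $-dt^2$ plus the round metric, and let $\alpha(t,y)=(t+\pi,-y)$. The light rays from $x\in E$ are disjoint and outside $I^+(x)$ until they all meet at the conjugate point $\alpha x$. After that they enter $I^+(x)$. The diamond $I(x,\alpha^2x)$ is isomorphic to Minkowski spacetime. The quotient of $E$ by $\alpha$ is the quadric of null lines in $\R^{2,n}$, and its light rays correspond to the totally null planes.

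A spacetime is \emph{conformally flat} if it is locally isomorphic to Minkowski spacetime. If it is also simply connected, it has a \emph{developing map}, a local isomorphism into $E$ \cite{Kui49,Sma25}.

\begin{definition}
Call a triple $x<y<z$ \emph{straight} if $x\nearrow z$. A \emph{broken grid} is an array of points $x_{ij}$, for $i,j<3$, such that
\begin{enumerate}
\item the three rows $(x_{i0},x_{i1},x_{i2})$ and the two columns $(x_{0j},x_{1j},x_{2j})$ with $j<2$ are straight,
\item for $i,j<2$ we have $x_{ij}\ll x_{i+1,j+1}$, and $x_{i,j+1},x_{i+1,j}$ are incomparable,
\item $x_{02}\nearrow x_{12}\nearrow x_{22}$, but $x_{02}\ll x_{22}$.
\end{enumerate}
\end{definition}

Take a pointer for each of the nine positions. Let $\beta$ be the conjunction of $\Box^{10}\nu_x\wedge\P p_x\wedge u_x^+$, for each position $x$, together with
\[\H(p_y\to\tau_x^+),\qquad\H(p_y\to(\P p_x\wedge\neg p_x\wedge\neg\tau_x^+)),\qquad\H(p_y\to\neg\P p_x)\]
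for each requirement $x\ll y$, $x\nearrow y$ or $x\not\leq y$, respectively, made by the definition. (A straight triple requires $\nearrow$ of all three pairs.)

\begin{theorem}\label{thm:flat}
A spacetime of dimension $n\geq3$ validates $\neg\beta$ iff it is conformally flat.
\end{theorem}
\begin{proof}
Suppose $\beta$ holds at a point $z$ of a conformally flat spacetime. Covering maps are bounded morphisms for $\leq$ and $\geq$, so we may pull the valuation back and assume that the spacetime is simply connected. By lemma~\ref{lem:unique} and remark~\ref{rem:local}, the pointers mark a broken grid below $z$. Moreover, below $z$, no light ray from $x_{ij}$ enters $I^+(x_{ij})$ or reaches a point conjugate to $x_{ij}$.

Develop the grid into the quadric, obtaining null lines $X_{ij}\subseteq\R^{2,n}$. Neighbours in the grid give distinct orthogonal lines. By (2), the row and column through $x_{00}$ have different directions, as do those through $x_{01}$. Totally null subspaces have dimension at most two, so $X_{01}\not\perp X_{10}$ and $X_{00}\not\perp X_{11}$. Hence these four lines span a space $V$ of signature $(2,2)$. By (1), $V$ contains all nine lines. A null line of $V$ lies in exactly two totally null planes of $V$. But by (2) and (3), the rays joining $x_{12}$ to $x_{11}$, $x_{02}$ and $x_{22}$ have three different directions. This is a contradiction.

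\smallskip
Conversely, suppose $\neg\beta$ is valid. By lemmas~\ref{lem:unique} and~\ref{lem:standard}, no simple diamond contains a broken grid. Fix a point $a$ and future null vectors $k,l$ at $a$ with $g(k,l)=-1$.

\begin{claim}
For every $\eta\perp k,l$ there is a timelike surface $S$ through $a$, tangent to $k$ and $l$, with mean curvature vector $\eta$ at $a$, that is totally umbilical on an open subset whose closure contains $a$.
\end{claim}
Scale $k$ and $l$ so that $\gamma(t)=\exp_a(tk)$, for $|t|\leq1$, lies in a small simple diamond. Let $l'$ be any null vector at $\gamma(-1)$ with $g(l',\dot\gamma)=-1$. Let $C_0,C_1$ be the light rays with initial vectors $l',l$. Apply the implicit function theorem to $\sigma$. For small $s$, the point $C_1(s)$ is reached by a light ray from $C_0(\phi(s))$, where $\phi(0)=0$ and $\phi'(0)=1$. Call this ray, prolonged, \emph{row $s$}.

The variation field of the rows is the Jacobi field $Y$ with $Y(-1)=l'$ and $Y(0)=l$. It satisfies $g(Y,\dot\gamma)=-1$ throughout, so the rows sweep out an embedded timelike surface $S$ along $\gamma$. Its second fundamental form $\mathrm{II}(k,l)$ is the normal part of $Y'(0)$. As $l'$ varies, $Y(-1)$ changes by an arbitrary element of $\dot\gamma^\perp/\dot\gamma$. There are no conjugate points, so $Y'(0)$ changes by an arbitrary element of $k^\perp/k$. We can therefore arrange that $\mathrm{II}(k,l)=g(k,l)\eta$.

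Let $x_{02}\in S$ lie on row $s_0$, near $a$ and later than $C_1(s_0)$. Since $S$ is timelike, for $s_1$ slightly greater than $s_0$ row $s_1$ enters $I^+(x_{02})$ close to $x_{02}$. Let $x_{12}$ be its first point in $J^+(x_{02})$. Obtain $x_{22}$ from $x_{12}$ in the same way, on a row $s_2>s_1$. Let $x_{i0},x_{i1}$ be the points where row $s_i$ meets $C_0,C_1$. The rows are disjoint, so (C2) and (C3) give every condition for a broken grid except $x_{02}\ll x_{22}$. Hence $(x_{02},x_{12},x_{22})$ is straight.

As $s_2$ decreases to $s_1$, the points $x_{22}\in S$ converge to $x_{12}$ along one fixed light ray, which is not the row. This ray therefore has second order contact with $S$ at $x_{12}$. So $\mathrm{II}$ vanishes on both null directions there, which means that $x_{12}$ is umbilical. Such points come arbitrarily close to $x_{02}$, so $x_{02}$ is umbilical too. This proves the claim.

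\smallskip
Choose $\omega$ vanishing on $S$, with gradient along $S$ equal to the mean curvature vector. For the metric $\hat g=e^{2\omega}g$ the umbilical part of $S$ is totally geodesic. Replace $l$ by $-l$, so that $g(k,l)=1$. For $\xi\perp k,l$ put
\[T_g=(\nabla_lR)(k,l,k,\xi)+(\nabla_kR)(k,l,l,\xi).\]
Along a totally geodesic surface the tangent and normal bundles are parallel, and $R$ vanishes on three tangent vectors and one normal vector. So $T_{\hat g}=0$ at $a$, by continuity.

Write $R_{abcd}=W_{abcd}+g_{ac}K_{bd}-g_{bc}K_{ad}+g_{bd}K_{ac}-g_{ad}K_{bc}$, where $W$ is the Weyl tensor. Let $C_{abc}=\nabla_aK_{bc}-\nabla_bK_{ac}$ be the Cotton tensor. Then
\[T_g=(\nabla_lW)(k,l,k,\xi)+(\nabla_kW)(k,l,l,\xi)+C(k,l,\xi).\]
The standard conformal transformation laws (see \cite{BEG94}) are $\hat W_{abcd}=e^{2\omega}W_{abcd}$ and, at the point $a$,
\[\hat\nabla_a\mu_b=\nabla_a\mu_b-\eta_a\mu_b-\eta_b\mu_a+g_{ab}\eta^c\mu_c,\qquad\hat C_{abc}=C_{abc}+W_{abdc}\eta^d.\]
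So the sum of the two Weyl terms changes by
\[W(\eta,l,k,\xi)+W(k,\eta,l,\xi)+2W(k,l,\eta,\xi),\]
which equals $3W(k,l,\eta,\xi)$ by the first Bianchi identity. Adding the change in the Cotton term,
\[0=T_{\hat g}=T_g+4W(k,l,\eta,\xi).\]
Since $\eta$ was arbitrary, $T_g=0$ and $W(k,l,\eta,\xi)=0$, for all choices of $k,l,\eta,\xi$.

If $n\geq4$, the second condition defines a proper invariant subspace of the algebraic Weyl tensors. These form an irreducible $O(1,n-1)$-module \cite[1.114]{Bes87}, so $W=0$. If $n=3$, then $W=0$ always, so $C(k,l,\xi)=0$. This says that the symmetric Cotton--York tensor vanishes on $(\xi,\xi)$ for every spacelike $\xi$, so $C=0$. In both cases the spacetime is conformally flat, by the Weyl--Schouten theorem.
\end{proof}

\section{Minkowski spacetime}

Let $\mu$ be the conjunction of the following formulas.
\begin{itemize}
\item[(M1)] $\F\G q\to\G\F q$ and $\P\H q\to\H\P q$.
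\item[(M2)] $\neg(p\wedge\Box^2\nu)$, for a pointer with $n+1$ lines.
\item[(M3)] $\neg\beta$.
\item[(M4)] For $\lambda=\link_{12}$ and for $\lambda=\link_{21}$, the negation of
\[\Box^2(\nu_1\wedge\nu_2\wedge\nu_3\wedge\varepsilon_1^+\wedge\lambda)\wedge p_3\wedge\P p_2\wedge\H(\tau_2^+\to p_3)\wedge\G(p_3\vee\tau_2^+).\]
\end{itemize}
Except in (M2), all pointers have $n$ lines. The next formula uses pointers $1$ and $2$, and a pointer without subscript whose first two lines are $l_1,l_2$. Let $\rho$ be
\[p\wedge\Box^2(\nu\wedge\varepsilon^+)\wedge\bigwedge_{i=1,2}\Big(\Diamond^2(p_i\wedge\neg\F p\wedge\neg\P p)\wedge\Box^2\big(\nu_i\wedge(\tau_i^-\to\F l_i)\wedge(\tau_i^+\to\P l_i)\big)\Big).\]

\begin{theorem}\label{thm:mink}
Let $n\geq3$. A spacetime validates $\mu$ and satisfies $\rho$ iff it is isomorphic to $n$ dimensional Minkowski spacetime.
\end{theorem}
\begin{proof}
Minkowski spacetime is directed both ways, so (M1) is valid and $\Box^2$ is the universal modality. (M2) and (M3) are valid by lemma~\ref{lem:isolated} and theorem~\ref{thm:flat}.

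Suppose (M4) fails at $w$. By lemma~\ref{lem:unique} and directedness, $v(p_1)$ has at most one point. So $v(p_2)=\{b\}$ for some $b\leq w$. Since $v(p_3)$ is an antichain, $\tau_2^+$ holds at no point strictly below $w$, and at all points strictly above $w$. The first fact puts $w$ on a light ray from $b$. By lemma~\ref{lem:unique}, the second makes this ray enter $I^+(b)$, which is absurd.

To satisfy $\rho$, take a standard valuation at the origin in which each $L_i$ is the whole line $\R k_i$. Condition (N4) is witnessed by small vectors orthogonal to $k_1,\ldots,k_j$. Let pointer $i$ be standard at a non-zero spacelike vector $a_i\perp k_i$. Every point of $I^-(a_i)$ is below a point of $L_i$, and dually, so $\rho$ holds at the origin.

\smallskip
Now let $N$ validate $\mu$, and let $\rho$ hold at $a\in N$. By (M1) and connectedness, $N$ is directed both ways, so $\Box^2$ is universal. By $\rho$, (M2) and lemmas~\ref{lem:isolated} and~\ref{lem:standard}, $\dim N=n$. By (M3), $N$ is conformally flat. By lemma~\ref{lem:unique}, $v(p)=\{a\}$.

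\begin{claim}
Every light ray of $N$ is achronal, and $N$ is simply connected.
\end{claim}
Call $x$ \emph{clear} if no light ray from $x$ enters $I^+(x)$. The point $a$ is clear by lemma~\ref{lem:unique}. Suppose $x_1,x_2$ is a short pair, $x_1$ is clear, and some ray from $x_2$ enters $I^+(x_2)$. Let $x_3$ be its last point outside $I^+(x_2)$. By (C2), all points strictly above $x_3$ are in $I^+(x_2)$. So standard valuations at $x_1,x_2,x_3$ refute (M4). Hence all points are clear.

It follows that the exponential map is a continuous bijection from a star-shaped open part of the null cone at $x$ onto $\partial J^+(x)$. By invariance of domain it is a homeomorphism, so $\partial J^+(x)$ is contractible. Flowing backward along a timelike vector field deforms $J^+(x)$ onto $\partial J^+(x)$. By compactness and directedness every loop lies in some $J^+(x)$, which proves the claim.

\begin{claim}
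A developing map $f:N\to E$ is an isomorphism onto a diamond $I(b,c)$, and we do not have $b\ll\alpha^{-1}c$.
\end{claim}
Injectivity and convexity of the image are instances of \cite[proposition~5.3]{Sma25}, but we include the argument. Light rays of $N$ have no conjugate points, so $f$ maps $\partial J^\pm(x)$ injectively into $\partial J^\pm(fx)$. Take two points of $J^+(x)$ with the same image, and flow them backward along $f^*\partial_t$ to $\partial J^+(x)$. A line $\R\times\{y\}$ meets $\partial J^+(fx)$ only once, so both points lie on the same flow line. Hence they are equal. By directedness, $f$ is injective.

For $x\ll y$ the set $f(I(x,y))=f(J(x,y))\cap I(fx,fy)$ is open and closed in $I(fx,fy)$, and so equals it. Write $N$ as an increasing union of diamonds $I(x_m,y_m)$. Then $f(N)$ is the increasing union of the $I(fx_m,fy_m)$, and so is convex. It contains no pair $z,\alpha z$, since $N$ has no conjugate points on light rays. So the monotone sequences $fx_m$ and $fy_m$ are bounded, and their limits $b,c$ satisfy the claim.

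\smallskip
Identify $N$ with $I(b,c)$. For $i=1,2$, the set $L_i$ is a segment of a light ray through $a$. Let $b_i<c_i$ be its endpoints in $J(b,c)$. By $\rho$ there is $a_i$, incomparable with $a$, such that $I^-(a_i)\subseteq J^-(L_i)$ and $I^+(a_i)\subseteq J^+(L_i)$. Then $a_i\in J(b_i,c_i)$, so this set is not a chain. As $b_i\nearrow c_i$, this forces $c_i=\alpha b_i$. Hence $b\leq b_i\leq\alpha^{-1}c$.

The points $b_1,b_2$ are incomparable. For if $b_1\leq b_2$, say, then the path through $b_1,b_2,a,c_1$ has a corner at $a$, which gives $b_1\ll\alpha b_1$. So $J(b,\alpha^{-1}c)$ is not a chain. Since $b\nearrow\alpha^{-1}c$, we get $\alpha^{-1}c=\alpha b$. Thus $N=I(b,\alpha^2b)$ is Minkowski spacetime.
\end{proof}

\section{Limit Maps}

\begin{definition}\label{def:slab}
Let $\Sigma^-,\Sigma^+$ be compact smooth spacelike Cauchy surfaces of a spacetime $\widehat M$, with $\Sigma^+\subseteq I^+(\Sigma^-)$. The spacetime $M=I^+(\Sigma^-)\cap I^-(\Sigma^+)$ is called a \emph{slab}. Its closure $\Mbar=M\cup\Sigma^-\cup\Sigma^+$ is compact. We say that $M$ is \emph{focusing} if there are $c\in\Sigma^-$ and $y\in\Mbar$ with $c\nearrow y$ such that every future directed light ray from $c$ passes through $y$.
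\end{definition}
In the focusing case the rays from $c$ to $y$ make up $\partial J^+(c)$, which is therefore a sphere. A timelike flow maps it injectively into $\Sigma^-$, and so onto $\Sigma^-$ by invariance of domain. Hence a slab can be focusing only if $\Sigma^-$ is homeomorphic to a sphere.

In this section and the next, $M$ is a slab of dimension $n\geq3$. Pointers give only local uniqueness, since they pull back along covering maps. We first obtain a global name by counting.

\begin{lemma}\label{lem:name}
There is $d$ such that any two points of $M$ are within $d$ steps. There is a formula $\theta$ that holds everywhere in $M$ under some valuation, and a proposition $q_0$ that holds at exactly one point under every such valuation.
\end{lemma}
\begin{proof}
Cover $\Mbar$ by finitely many relatively open sets $U$, each with a point $y_U\in M$, such that $(U\cap M)\cup\{y_U\}$ lies in a simple subset of $M$ and $U$ is wholly below or wholly above $y_U$.

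A \emph{cell} is a set $I(x,y)$, $I^-(y)$ or $I^+(x)$, computed in $M$, whose closure in $M$ lies in a simple set. We call $x,y\in M$ its \emph{tips}. Each point of $\Mbar$ has arbitrarily small neighbourhoods that meet $M$ in a cell. By Lebesgue's number lemma we can cover $M$ by cells $D_1,\ldots,D_m$ so that whenever $D_i$ meets $D_j$, some $U$ contains both. Every cell is directed upward or downward and $M$ is connected, so $d$ exists.

Choose $x_j\in D_j$, and take a pointer for each $x_j$, each tip and each $y_U$. If $D_j$ has tips $x,y$, put $\delta_j=\tau_x^+\wedge\tau_y^-$ and $\delta_j'=\P'\tau_x^+\wedge\F'\tau_y^-$, omitting the conjunct of an absent tip. Let $\theta_0$ be the conjunction of $\nu$ for all these pointers and the following.
\begin{enumerate}
\item $\bigvee_j\delta_j$, each $\delta_j\to\delta_j'$, and $\neg(\delta_i\wedge\delta_j)$ whenever $D_i\cap D_j=\emptyset$.
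\item $p_{x_j}\to\delta_j$ and $\delta_j\to(\F(\delta_j\wedge\P p_{x_j})\vee\P(\delta_j\wedge\F p_{x_j}))$.
\item $\delta_j\to(\F p_y\wedge u_y^-)$ and $p_y\to u^+_{x_j}$, whenever $D_j\subseteq U$ and $U$ is below $y=y_U$; and the duals when $U$ is above $y$.
\end{enumerate}
Under standard valuations $v(\delta_j)=D_j$, and $\theta_0$ holds everywhere.

Now let $v$ be any valuation under which $\theta_0$ holds everywhere. By (1) and lemma~\ref{lem:unique}, the sets $v(\delta_j)$ are open and cover $M$. A \emph{$j$-block} is a connected component of $v(\delta_j)$ under the relation of comparability.

Suppose $D_j\subseteq U$, with $U$ below $y=y_U$, say. By (3), each point of a $j$-block is below exactly one point of $v(p_y)$. Comparable points of the block give the same one, which we call the \emph{$U$-label} of the block. By (2) the block contains a point of $v(p_{x_j})$, and by (3) there is only one such point below its label. So the $j$-blocks correspond bijectively to the points of $v(p_{x_j})$, and distinct $j$-blocks have distinct $U$-labels. If an $i$-block meets a $j$-block, then some $U$ contains $D_i\cup D_j$ and the two blocks have the same $U$-label. So each block meets at most $m$ blocks.

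A causal curve meets at most one $j$-block for each $j$, and meets it in a relatively open set. So the blocks met by the curve form a connected family of at most $m$ blocks. Any two blocks are therefore joined by a chain of at most $dm$ overlapping blocks. This bounds the number of blocks, and hence $|v(p_{x_1})|$, independently of $v$.

Let $K\geq1$ be the largest value of $|v(p_{x_1})|$ that occurs. Take new propositions $q_0,\ldots,q_K$ and let
\[\theta=\theta_0\wedge\bigwedge_{1\leq i<j\leq K}\neg(q_i\wedge q_j)\wedge\bigwedge_{1\leq i\leq K}\Diamond^d(p_{x_1}\wedge q_i)\wedge(q_0\leftrightarrow(p_{x_1}\wedge q_1)).\qedhere\]
\end{proof}

\begin{definition}
Let $X,Y$ be spacetimes and let $S\subseteq X$ be finite. A map $\iota:S\to Y$ is \emph{faithful} if every formula of temporal depth at most two in propositions $q_x$, for $x\in S$, that holds throughout $X$ when $v(q_x)=\{x\}$ also holds throughout $Y$ when $v(q_x)=\{\iota x\}$. A map $f:X\to\Mbar$ is a \emph{limit map} if its restriction to each finite set is a limit of faithful maps into $M$.
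\end{definition}
Restrictions and composites of faithful maps are faithful.

\begin{lemma}\label{lem:limits}
Let $N$ be a spacetime with the same logic as $M$. Then $\dim N=n$, and there are limit maps $f:N\to\Mbar$ and $h:M\to\Mbar$ with $h(M)\subseteq\overline{f(N)}$.
\end{lemma}
\begin{proof}
Since $\Box^dq\to\Box^{d+1}q$ is valid, $\Box^d$ is universal over $N$ as well. By lemmas~\ref{lem:isolated} and~\ref{lem:standard}, applied to pointers with $n$ and $n+1$ lines, $\dim N=n$. The properties of $\theta$ say that $\Box^d\theta$ is satisfiable and that
\[\Box^d\theta\to\big(\Diamond^dq_0\wedge((q_0\wedge q)\to\Box^d(q_0\to q))\big)\]
is valid, for a new proposition $q$. So they hold for $N$ too.

Let $(X,Y)$ be $(M,N)$ or $(N,M)$. We show that every finite $S\subseteq X$ has a faithful map to $Y$. Take a valuation over $X$ under which $\theta$ holds everywhere, with $v(q_0)=\{a\}$. Enlarge $S$ so that it contains $a$ and is connected by short pairs. Give each $x\in S$ a new pointer, standard at $x$.

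Up to equivalence, only finitely many formulas occur in the definition of faithfulness. Let $\psi$ be the conjunction of those true throughout $X$, with $p_x$ in place of $q_x$. Form the conjunction of $\theta$, $\psi$, $q_0\leftrightarrow p_a$, all the $\nu_x$, and $\link_{xy}$ for all short pairs $x<y$ in $S$. It holds throughout $X$, so it holds throughout $Y$ under some valuation. There $v(p_a)$ is a singleton, and the links make every $v(p_x)$ a singleton $\{\iota x\}$. The map $\iota$ is faithful.

For each finite $S\subseteq N$ choose a faithful $\iota_S:S\to M$. Let $f$ be the pointwise limit of the $\iota_S$ in the compact space $\Mbar$, along an ultrafilter containing all sets $\{S:x\in S\}$. For each finite $T\subseteq M$ choose a faithful $\iota'_T:T\to N$, and let $h$ be a limit of the maps $f\circ\iota'_T$ in the same way.
\end{proof}

Faithful maps preserve the formulas $q_x\to\F q_y$ and $q_x\to\neg\F q_y$. Since $\leq$ is closed and $\ll$ is open, every limit map satisfies
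\begin{equation}\label{eq:weak}
x\leq y\;\Rightarrow\;fx\leq fy,\qquad\qquad fx\ll fy\;\Rightarrow\;x\leq y.
\end{equation}
Constant maps also satisfy \eqref{eq:weak}. The next lemma shows that a very weak condition on the image is enough to give an embedding.

\begin{lemma}\label{lem:rigid}
Let $N,\widehat M$ be spacetimes of dimension $n\geq3$, and let $f:N\to\widehat M$ satisfy \eqref{eq:weak}. If $\overline{f(N)}$ has non-empty interior, then $f$ is an isomorphism onto an open convex subset of $\widehat M$.
\end{lemma}
\begin{proof}
Let $O\subseteq\overline{f(N)}$ be a simple diamond. If $fx\ll fy$ in $O$, then $x\ll y$. To see this, choose image points with $fx\ll fx_1,fx_2\ll fx_3\ll fy$ and $fx_1,fx_2$ incomparable. Then $x\leq x_1,x_2\leq x_3<y$ with $x_1,x_2$ incomparable, and (C2) applies.

Let $z\in O$. Choose $fx_m$ increasing to $z$ and $fy_m$ decreasing to $z$, under $\ll$. The monotone sequences $x_m,y_m$ converge, say to $z_-\leq z_+$, and
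\[f^{-1}(z)=\bigcap_mI(x_m,y_m)=J(z_-,z_+).\]
Also $f$ maps $I(x_m,y_m)$ into $J(fx_m,fy_m)$. So $f^{-1}(O)$ is open, and $f$ maps it continuously onto $O$. Call $z$ \emph{thin} if $z_-=z_+$, and \emph{thick} otherwise.

\begin{claim}
Every point of $O$ is thin.
\end{claim}
If $z\ll z'$ then $z_+\ll z'_-$. So a time function on $N$ sends the fibres over the thick points of a timelike curve to disjoint non-trivial intervals. There are only countably many of these, so thin points are dense.

Let $z\nearrow w$ in $O$. The sequences defining $w_\pm$ show that $z_+\leq w_+$, and that $z_-\ll w_-$ would imply $z\ll w$. So if $z$ is thick and $w$ is thin, then $w_+$ lies in the chain $J^+(z_+)\setminus I^+(z_-)$. Hence
\begin{equation}\label{eq:chain}
\text{if $z$ is thick, the thin points $w$ with $z\nearrow w$ form a chain.}
\end{equation}

Suppose $z$ is thick. Take $w_1,w_2\in O$ on different future rays from $z$. Take thin points $z_i\gg w_i$ so close to $w_i$ that $w_1\not\leq z_2$ and $w_2\not\leq z_1$. Then $z_1,z_2$ are incomparable. Each future ray from $z$ meets $\partial J^-(z_i)$ in exactly one point, since otherwise $z_i$ would lie on it by (C2). This point depends continuously on the direction of the ray.

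Near the direction of $w_1$ the rays leave $J^-(z_2)$ first, and near the direction of $w_2$ they leave $J^-(z_1)$ first. By \eqref{eq:chain}, at most one ray carries thin points. The sphere $S^{n-2}$ of directions remains connected when one point is removed. So some ray leaves both sets at the same thick point $w$. Then $w\nearrow z_1$ and $w\nearrow z_2$, contrary to \eqref{eq:chain}. This proves the claim.

\smallskip
Call $x\in N$ \emph{good} if $f$ is continuous and injective near $x$. By invariance of domain, $f$ is then a local homeomorphism at $x$. The points of $f^{-1}(O)$ are good.

\begin{claim}
If $x$ is good and $x\nearrow y$ or $y\nearrow x$, then $y$ is good.
\end{claim}
Suppose $x\nearrow y$. Let $V$ be a connected open neighbourhood of $x$ on which $f$ is a homeomorphism. Let $W$ be the set of $w$ such that $V$ meets $I^-(w)$ but is not contained in $J^-(w)$. This is an open neighbourhood of $y$. Taking interiors and closures in \eqref{eq:weak} gives
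\[f(V\cap J^-(w))=f(V)\cap J^-(fw).\]
So $f$ is injective on $W$, by lemma~\ref{lem:apex}.

Let $w_m\to w\in W$. By \eqref{eq:weak} the points $fw_m$ stay in a compact set. Let $z$ be a limit point. For $x'\in V$, if $x'\ll w$ then $fx'\leq z$, and if $fx'\ll z$ then $x'\leq w$. So the displayed equation also holds with $z$ in place of $fw$, and lemma~\ref{lem:apex} gives $z=fw$. Thus $f$ is continuous on $W$. The other case is dual, and the claim is proved.

\smallskip
If $x\ll y$ is a short pair, there is $w$ with $x\nearrow w\nearrow y$. So every point is good, and $f$ is continuous and open. By \eqref{eq:weak}, $x\ll y$ iff $fx\ll fy$. In particular $f$ is injective, since $I^+(x)$ determines $x$. The set $f(I(x,y))=f(J(x,y))\cap I(fx,fy)$ is open and closed in $I(fx,fy)$, and so equals it. Hence the open set $f(N)$ is convex, and (C5) completes the proof.
\end{proof}

\section{Categoricity}

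It remains to show that a limit map $h:M\to\Mbar$ does not degenerate. We study $h$ through the traces of pasts on $\Sigma=\Sigma^-$. For $y\in\Mbar$ put
\[B(y)=J^-(y)\cap\Sigma,\qquad B^\circ(y)=I^-(y)\cap\Sigma.\]
The points of $\Sigma$ are minimal in $\Mbar$, and $B^\circ(y)$ is empty just when $y\in\Sigma$.

\begin{lemma}\label{lem:balls}
\begin{enumerate}
\item If $y\notin\Sigma$, then $B^\circ(y)$ is dense in $B(y)$. The map $B$ is continuous on $\Mbar$ in the Hausdorff metric.
\item If $y_0,y_1,y_2\notin\Sigma$ and the sets $B^\circ(y_i)$ are pairwise disjoint, then the sets $B(y_i)$ have no common point.
\item If $B(y)=B(y')\neq\Sigma$, then $y=y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c\in B(y)\setminus B^\circ(y)$, where $y\notin\Sigma$. Take $y'>c$ near $c$ on a light ray from $c$ to $y$. Near $c$, the set $B^\circ(y)$ contains $\{b\in\Sigma:\sigma(b,y')<0\}$. Since $\Sigma$ is spacelike, $\sigma(\cdot,y')$ has non-zero differential on $\Sigma$ at $c$. So $B^\circ(y)$ has lower Lebesgue density at least $\frac12$ at every point of $B(y)$. This gives (2) and the density in (1). Continuity follows since $\leq$ is closed and $\ll$ is open.

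For (3), apply lemma~\ref{lem:apex} to $V=I^-(\Sigma)\subseteq\widehat M$, noting that $V\cap J^-(y)=V\cap J^-(B(y))$.
\end{proof}

Fix a limit map $h:M\to\Mbar$. Two points $x,x'\in M$ have a common lower bound in $M$ iff $B^\circ(x)$ meets $B^\circ(x')$. Faithful maps preserve the formulas $\neg(\F q_x\wedge\F q_{x'})$ and $\bigvee_{x\in X}\F q_x\vee\bigvee_{w\in W}\P\F q_w$. Passing to the limit gives the following.
\begin{itemize}
\item[(H1)] If $B^\circ(x)\cap B^\circ(x')=\emptyset$, then $B^\circ(hx)\cap B^\circ(hx')=\emptyset$.
\item[(H2)] Let $X,W\subseteq M$ be finite. Suppose every $z\in M$ is below a point of $X$ or has $B^\circ(z)\cap B^\circ(w)\neq\emptyset$ for some $w\in W$. Then every $z\in\Mbar$ is below a point of $h(X)$ or has $B(z)\cap B(hw)\neq\emptyset$ for some $w\in W$.
\end{itemize}
For $o\in\Sigma$, let $h_0(o)$ be the limit of $hx$ as $x\to o$ within $I^+(o)$. It exists because $h$ is monotone, and $h_0(o)\leq hx$ for all $x\gg o$. If $x\to o$ arbitrarily in $M$, every limit point of $hx$ is below $h_0(o)$.

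\begin{lemma}\label{lem:collapse}
If $h(M)$ meets $\Sigma$, then $M$ is focusing.
\end{lemma}
\begin{proof}
Let $c\in h(M)\cap\Sigma$, and let $V$ be the non-empty open set $\bigcup\{B^\circ(w):hw=c\}$. Let $o\in\partial V$ and $x\gg o$. Then $x$ has a common lower bound $z\in M$ with some $w\in h^{-1}(c)$. Since $c$ is minimal, $c=hz\leq hx$. Also $hx\neq c$, as $o\notin V$. So $hx\notin\Sigma$ and $c\in B(hx)$.

Taking $x$ close to $o$, we see from (H1) and lemma~\ref{lem:balls}(2) that $\partial V$ has at most two points. Since $\dim\Sigma\geq2$, these do not disconnect $\Sigma$. So $\Sigma\setminus V$ consists of at most two points $o_i$. Put $y_i=h_0(o_i)$.

Choose any $x_i\gg o_i$ in $M$. Consider the sets $I^-(x_i)$, and the sets $\{z:B(z)\cap B^\circ(w)\neq\emptyset\}$ for $w\in h^{-1}(c)$. They are open in $\Mbar$. They cover it, because if $B(z)$ misses $V$ then $B(z)$ is finite and $z$ is some $o_i$. A finite subcover gives the hypothesis of (H2), with $X$ the set of the $x_i$. So every point of $\Mbar\setminus J^+(c)$ is below some $hx_i$. Letting $x_i\to o_i$,
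\begin{equation}\label{eq:cover}
\Mbar\setminus J^+(c)\subseteq\bigcup_iJ^-(y_i).
\end{equation}
We do not have $c\ll y_i$. Otherwise \eqref{eq:weak} would put each $w\in h^{-1}(c)$ below every $x\gg o_i$, and hence below $o_i$.

Let $Z\subseteq M$ be a small cross-section of the future light cone of $c$, a connected $(n-2)$-sphere. Its points are limits of points outside $J^+(c)$, so by \eqref{eq:cover} the closed sets $J^-(y_i)$ cover $Z$. By (H1), no point of $M$ lies in two of them. So $Z\subseteq J^-(y_i)$ for a single $i$. Then $c\nearrow y_i$, and by (C2) every light ray from $c$ continues through $Z$ to $y_i$.
\end{proof}

\begin{lemma}\label{lem:open}
If $h(M)$ misses $\Sigma$, then $h(M)$ has non-empty interior and $\Sigma\subseteq\overline{h(M)}$.
\end{lemma}
\begin{proof}
By assumption, $B^\circ(hx)$ is non-empty for every $x\in M$.

\begin{claim}
$h_0(o)\in\Sigma$ for every $o\in\Sigma$.
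\end{claim}
Suppose $y_0=h_0(o)\notin\Sigma$. We take two balls that touch at $o$, and a sequence of balls running into the gap between them. Use normal coordinates at $o$, with orthonormal vectors $\xi_0,\xi_1,\xi_2$, where $\xi_0$ is the future normal of $\Sigma$. Let $x_1=\epsilon(\xi_0+\xi_1)$ and $x_2=\epsilon(\xi_0-\xi_1)$. For $b\in\Sigma$ near $o$ we have $g(\xi_0,b)=O(|b|^2)$. So \eqref{eq:sigma} gives $\sigma(b,x_1)+\sigma(b,x_2)\geq0$ when $\epsilon$ is small. Thus $B^\circ(x_1)$ and $B^\circ(x_2)$ are disjoint, and both omit $o$.

For $i=1,2$, let $y_i$ be the limit of $hx$ as $x\to x_i$ within $I^-(x_i)$. Then $y_i\notin\Sigma$ and $B^\circ(y_i)=\bigcup_{x\ll x_i}B^\circ(hx)$. For $x\ll x_i$, the compact set $B(x)$ lies in $B^\circ(x_i)$, so it misses $B(x')$ for all $x'$ near $o$. By (H1), the sets $B^\circ(y_0),B^\circ(y_1),B^\circ(y_2)$ are pairwise disjoint.

Let $w_m=t_m(\xi_0+2\xi_2)$, where $t_m$ decreases rapidly to $0$. Magnified by $1/t_m$, the sets $B(w_m)$ converge to the unit ball about $2\xi_2$ in $T_o\Sigma$. Under the same magnification, $B^\circ(x_1)$ and $B^\circ(x_2)$ converge to the two half-spaces bounded by $\xi_1^\perp$. So we may assume that the $B(w_m)$ are pairwise disjoint, and that each $B^\circ(w_m)$ meets both $B^\circ(x_i)$. We may also assume that $hw_m$ converges, say to $c$.

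A point of $B^\circ(c)$ would lie in almost all the $B^\circ(hw_m)$, contrary to (H1). So $c\in\Sigma$. Since $w_m\to o$, we have $c\leq y_0$. For $i=1,2$ choose $z_m\in M$ with $z_m\ll w_m,x_i$. Then $hz_m\leq hw_m$ and $hz_m\leq y_i$. As $c$ is minimal, $hz_m\to c$, so $c\leq y_i$. Thus $c$ lies in all three sets $B(y_i)$, contrary to lemma~\ref{lem:balls}(2). This proves the claim.

\smallskip
Since $h_0(o)$ is minimal, $hx\to h_0(o)$ however $x\to o$ in $M$. Hence $h_0:\Sigma\to\Sigma$ is continuous. It is also onto. For if $c\in\Sigma$ were not in its range, every $o$ would have some $w\gg o$ with $c\notin B(hw)$. Finitely many of these sets $B^\circ(w)$ cover $\Sigma$, and (H2) would fail for $X=\emptyset$ and $z=c$. It follows that $\Sigma\subseteq\overline{h(M)}$.

\begin{claim}
$B(hx)=h_0(B(x))$ for every $x\in M$.
\end{claim}
We have $h_0(B^\circ(x))\subseteq B(hx)$, and continuity gives one inclusion. For the other, let $h_0(o)\in B^\circ(hx)$. For every $w\gg o$, the set $B(hw)$ contains $h_0(o)$, so its dense subset $B^\circ(hw)$ meets $B^\circ(hx)$. By (H1), $B^\circ(w)$ meets $B^\circ(x)$. Letting $w\to o$ gives $o\in B(x)$. Since $h_0$ is onto, the compact set $h_0(B(x))$ contains $B^\circ(hx)$, and the claim follows.

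\smallskip
Let $O\subseteq M$ be a non-empty open set so close to a point of $\Sigma$ that $B(x)\neq\Sigma$ and $B(hx)\neq\Sigma$ for all $x\in O$. Suppose $x_m\to x\in O$ and $hx_m\to y$. By the last claim and lemma~\ref{lem:balls}, $B(y)=B(hx)$ and so $y=hx$. Thus $h$ is continuous on $O$.

If $x\neq x'$ in $O$, then $B(x)\neq B(x')$, say $B^\circ(x)\not\subseteq B(x')$. Choose $w\ll x$ in $M$ with $B(w)\cap B(x')=\emptyset$. The non-empty set $B^\circ(hw)$ is contained in $B^\circ(hx)$ and misses $B^\circ(hx')$. So $hx\neq hx'$. By invariance of domain, $h(O)$ is open.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a slab of dimension at least three that is not focusing, and let $N$ be any spacetime. The following are equivalent.
\begin{enumerate}
\item $(M,\leq)$ and $(N,\leq)$ validate the same temporal formulas.
\item $(M,<)$ and $(N,<)$ validate the same temporal formulas.
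\item There is a conformal diffeomorphism from $N$ onto $M$ preserving time orientation.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by section 2.2. Assume (1), and take $f$ and $h$ from lemma~\ref{lem:limits}.

By lemma~\ref{lem:collapse}, $h(M)$ misses $\Sigma^-$. By lemma~\ref{lem:open}, it has non-empty interior and its closure contains $\Sigma^-$. By lemma~\ref{lem:rigid}, $h(M)$ is open in $\widehat M$, so it also misses $\Sigma^+$. The definition of a limit map is symmetric in time, so the dual of lemma~\ref{lem:open} gives $\Sigma^+\subseteq\overline{h(M)}$.

Hence $\overline{f(N)}$ has non-empty interior and contains $\Sigma^-\cup\Sigma^+$. By lemma~\ref{lem:rigid}, $f$ is an isomorphism onto an open convex subset of $\widehat M$, which must lie in $M$. For each $z\in M$, the open sets $I^-(z)$ and $I^+(z)$ meet $\Sigma^-$ and $\Sigma^+$ respectively, so both meet $f(N)$. By convexity $z\in f(N)$. Thus $f(N)=M$.
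\end{proof}

\section{Distinguishing formulas}

Theorem~\ref{thm:main} provides a distinguishing formula for any change in the conformal class of a non-focusing slab, however small. In particular it applies to every slab of dimension at least three whose space is not a sphere.

\begin{corollary}
For each $n\geq3$, the flat slabs $(0,L)\times(\R/\mathbb Z)^{n-1}$ with $L>0$ have pairwise distinct temporal logics. So there are continuum many temporal logics of $n$ dimensional spacetimes.
\end{corollary}
\begin{proof}
An isomorphism lifts to the universal covers and conjugates the deck groups. For a deck translation $\gamma$, the number of steps from $x$ to $\gamma^mx$ is asymptotic to $m|\gamma|/L$. So the least non-zero value of $|\gamma|/L$, namely $1/L$, is an invariant. Now apply theorem~\ref{thm:main}.
\end{proof}

Two examples show the limits of these results. First, the satisfiable formula in theorem~\ref{thm:mink} cannot be dropped. The spacetime $\R\times(\R/\mathbb Z)^{n-1}$ is a bounded morphic image of Minkowski spacetime, so it validates everything valid there.

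Second, theorem~\ref{thm:main} fails if the Cauchy surfaces are not compact. Let $M=(0,1)\times\R^3$ be flat, and let $N$ be its quotient by a screw motion of $\R^3$ whose angle is an irrational multiple of $\pi$. Every formula satisfiable over $N$ is satisfiable over its cover $M$. Conversely, the truth of a formula of depth $d$ at a point of $M$ depends only on points within spatial distance $d$. Far from the axis, the quotient of $\R^3$ contains Euclidean balls of any radius. So $M$ and $N$ have the same logic, although only $M$ is simply connected.

The following problems remain open.
\begin{enumerate}
\item Does theorem~\ref{thm:main} hold for focusing slabs? These include de Sitter spacetime, up to isomorphism.
\item Do the three theorems hold for slower than light accessibility?
\item Are the Schwarzschild and Kerr exteriors determined by their temporal logics?
\item Which slabs are determined, as Minkowski spacetime is, by finitely many valid and satisfiable formulas?
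\end{enumerate}

\end{document}
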